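\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ds}{D_{\blacksquare}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\uMap}{\underline{\mathrm{Map}}}
\newcommand{\bperf}{\mathbf{Perf}}
\newcommand{\isomto}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
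\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\AnSpec}{AnSpec}
\DeclareMathOperator{\GSpec}{GSpec}
\DeclareMathOperator{\Tot}{Tot}

\title[Relative GAGA and analytic mapping stacks]{A short proof of the relative GAGA theorem and of the analytification of mapping stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wang's relative GAGA theorem for perfect complexes over Fredholm analytic rings, and of the equivalence $\uMap(X,Y)^{\an}\simeq\uMap(X^{\an},Y^{\an})$ for a proper scheme $X$. The equivalence is obtained for every perfectly Tannakian stack $Y$, with no assumption on the local structure of $Y$ or on the representability of the mapping stack.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

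\subsection{Analytification of mapping stacks}

Let $X$ and $Y$ be stacks over a non-archimedean field $K$. There are two candidates for the analytic moduli stack of maps from $X$ to $Y$. One can analytify the algebraic mapping stack, which gives access to representability theorems. One can also form the mapping stack of $X^{\an}$ and $Y^{\an}$, which has the expected functor of points.

The main theorem of Wang \cite[Theorem 1.1.1]{Wang} identifies the two as Gelfand stacks over $K$ (so $K$ is understood to be a Gelfand ring). It assumes that $X$ is a proper scheme and that $Y$ is perfectly Tannakian. It also assumes that $Y$ and $\uMap(X,Y)$ are Artin stacks, and that $Y$ is \emph{of geometric nature}, meaning a quotient stack \'etale locally over an algebraic space. We give a short proof which needs only the first two assumptions.

\begin{thm}[Theorem \ref{mapping}]\label{intro mapping}
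For a proper $K$-scheme $X$ and a perfectly Tannakian stack $Y$ over $K$ \textup{(Definition \ref{tannakian})}, the natural map of Gelfand stacks
\[
\uMap(X,Y)^{\an}\longrightarrow\uMap(X^{\an},Y^{\an})
\]
is an equivalence.
\end{thm}

Like Wang, we combine GAGA with Tannaka duality, a strategy which goes back to Lurie \cite{Lur}; see also Holstein--Porta \cite{HP}. By GAGA, an analytic map gives a tensor functor between algebraic categories, and one has to show that this functor preserves connective pseudo-coherent complexes. In \cite{Wang} this is done through quotient presentations of $Y$, trivializations of torsors, and descent along analytified \'etale covers. We use instead that an analytic map is, by definition, algebraic on some $!$-cover, and that such a cover remains \emph{descendable} when its condensed structure is forgotten. What is left is a lemma about ordinary modules.

That lemma is known \cite[\S5]{Mat22}, as is the principle that descendability is preserved by pushforward \cite[\S11]{BS}; we prove what we need of both. Analytifications of perfect and Tannakian stacks are also studied in \cite[\S2.4]{ALRS}, and we claim no priority for the case $X=\Spec K$.

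\subsection{Relative GAGA theorem}

For an analytic ring $\cA$ we write $A=\underline{\cA}(*)$ for the underlying animated ring, and likewise for other letters. We write $\bperf(-)$ for the dualizable objects in $\Ds(-)$, and we call $\cA$ \emph{Fredholm} if $\Perf(A)\to\bperf(\cA)$ is an equivalence. Examples are complete Tate Huber pairs \cite{And} and Gelfand rings \cite[Proposition 3.3.5]{ABLRS}.

The GAGA theorem behind Theorem \ref{intro mapping} is the following result of Wang \cite[Theorems 1.2.2 and 4.3.1]{Wang}, which settled a question of Heuer and Xu \cite[Remark 8.1.2]{HX}. We reprove it in full.

\begin{thm}[Theorem \ref{gaga} and Corollary \ref{box}]\label{intro gaga}
Suppose that $X$ is a proper scheme over a non-archimedean field $K$, and that $\cA$ is a Fredholm bounded affinoid algebra or a Gelfand ring over $K$. Then pullback is an equivalence
\[
\Perf(X\times_K\Spec A)\isomto\bperf(X^{\an}\times_K\AnSpec\cA).
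\]
The same holds when $K$ is replaced by a bounded affinoid algebra and $X$ is proper and perfect over its underlying ring.
\end{thm}

Li-Huerta independently proved a GAGA theorem over complete Tate Huber pairs \cite[Theorems H and A.18]{LH}. Both authors start from the axiomatic GAGA theorem of Clausen and Scholze \cite[Theorem 6.10]{CS}, which compares all solid modules, and then pass to objects with a finiteness property. We keep these two steps and shorten each of them.

For the first step we only show that finitely many affinoids cover the algebraic variety. The idea of extracting valuations from idempotent algebras is due to Clausen and Scholze. By arguing at a single point, we need just one valuation ring and the cover of the line by $|T|\le1$ and $|T|\ge1$. No valuation spectrum is built or glued, and no overconvergent disc appears. The argument runs directly over $\cA$, so no K\"unneth formula for analytic stacks is needed.

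For the second step we base change the \emph{algebraic} adjunctions $f^*\dashv f_*\dashv f^\times$, and test a counit against perfect complexes, in the spirit of Neeman \cite{Nee} and Hall \cite{Hall}. This replaces the analytic six-functor formalism and the Fourier--Mukai transforms of \cite{Wang}.

The outside results that we use are stated in \S\S\ref{categories}--\ref{analytic}. They include no GAGA theorem and no result of \cite{Wang}. The separate theorems of that paper on pseudo-coherent GAGA and on cotangent complexes are not treated here.

\section{Recollection on tensor categories}\label{categories}

Rings are animated, and schemes and tensor products are derived. A \emph{tensor category} is a presentably symmetric monoidal stable $\infty$-category, and a \emph{tensor functor} is symmetric monoidal and preserves colimits.

\subsection{Linear adjunctions}\label{adjunctions}

Let $A$ be a ring. If a morphism of $D(A)$-modules in $\mathrm{Pr}^L$ has a colimit-preserving right adjoint, then this adjoint is $D(A)$-linear, since the projection formula can be checked on the generator $A$. Such an adjunction, with its unit and counit, is preserved by any base change $-\otimes_{D(A)}\cD$.

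The colimit-preserving linear endofunctors of a tensor category $\cD$ are the functors $N\otimes-$ with $N\in\cD$. So $N$ is dualizable exactly when the right adjoint of $N\otimes-$ is colimit-preserving and $\cD$-linear.

For a quasi-compact separated scheme $X$ we have $\Qcoh(X)=\mathrm{Ind}(\Perf(X))$, and the perfect complexes are the dualizable objects \cite[\S3]{BFN}. A morphism $f\colon X\to\Spec A$ is \emph{perfect} if it is almost of finite presentation and of finite Tor-dimension, that is, if $\cO_X$ is locally a quotient of a polynomial ring $A[T_1,\dots,T_n]$ over which it is a perfect module. This is the sense in which finite Tor-dimension is used in \cite[end of \S4.1]{Wang}. The condition is stable under base change, and holds for every ordinary scheme of finite type over a field.

If $f$ is proper and perfect, then $f_*$ preserves colimits and perfect complexes \cite[Theorem 6.1.3.2]{SAG}. Its right adjoint $f^\times$ therefore preserves colimits, and we have $D(A)$-linear adjunctions
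\begin{equation}\label{triple}
f^*\dashv f_*\dashv f^\times .
\end{equation}

\subsection{Idempotent and descendable algebras}\label{descendable}

The idempotent algebras in a tensor category $\cD$ form a distributive lattice \cite{BF}, \cite[Proposition 5.3]{CS}. We speak of \emph{closed subsets} $Z$ with algebras $\cO_Z$. Thus $Z\subset Z'$ if there is an algebra map $\cO_{Z'}\to\cO_Z$, and
\[
\cO_{Z\cap Z'}=\cO_Z\otimes\cO_{Z'},\qquad
\cO_{Z\cup Z'}=\cO_Z\times_{\cO_{Z\cap Z'}}\cO_{Z'} .
\]
Tensor functors preserve these operations. The closed subsets for $\Mod_{\cO_Z}(\cD)$ are those contained in $Z$.

A commutative algebra $B$ in $\cD$ is \emph{descendable} if the thick subcategory generated by all $B$-modules contains the unit. This subcategory is a tensor ideal, so it is then all of $\cD$. For such $B$, the unit already lies in the thick subcategory generated by the $B^{\otimes n}$ with $n\ge1$, and
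\begin{equation}\label{tot}
\cD\isomto\Tot\Mod_{B^{\otimes\bullet+1}}(\cD)
\end{equation}
by \cite[Propositions 3.20 and 3.22]{Mat16}. If finitely many closed subsets $Z_i$ cover, the formula for unions shows that $\prod_i\cO_{Z_i}$ is descendable.

Recall that a module over a ring is \emph{pseudo-coherent} if, for every $n$, it receives a map from a perfect module with $n$-connective cofiber.

\begin{lemma}[cf.\ {\cite[\S5]{Mat22}}]\label{descent}
Let $C\to B$ be a descendable map of rings and let $M\in D(C)$. If $M\otimes_CB$ is connective and pseudo-coherent over $B$, then $M$ is connective and pseudo-coherent over $C$.
\end{lemma}

\begin{proof}
We use the classical test for finiteness by tensoring with products. Consider the $N\in D(C)$ such that $M\otimes_CN$ is $d$-connective for some $d$, and such that $M\otimes_CN^J\to(M\otimes_CN)^J$ is an equivalence for every set $J$. They form a thick subcategory. It contains every connective $B$-module, as one sees by approximating $M\otimes_CB$ by perfect $B$-modules. So it contains the $B^{\otimes n}$, and hence $C$.

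Thus $M$ is $d$-connective for some $d$, and $M\otimes_CC^J\simeq M^J$ for all $J$. Put $H=\pi_dM$ and take $J=H$. The element $(h)_{h\in H}\in H^J$ comes from a finite sum $\sum_{i=1}^rh_i\otimes c_i$ in $H\otimes_{\pi_0C}(\pi_0C)^J$, so $h_1,\dots,h_r$ generate $H$. The cofiber of the resulting map $C^r[d]\to M$ is $(d+1)$-connective and has the same property with respect to products. By iteration, $M$ is pseudo-coherent.

Suppose that $d<0$ and $H\ne0$. Being finitely generated, $H$ surjects onto a residue field $k$ of $\pi_0C$. Then $\pi_d(M\otimes_CB)=0$ surjects onto $\pi_0(k\otimes_CB)$, so the ring $k\otimes_CB$ is zero. Hence $k\otimes_C-$ kills all $B$-modules, and therefore kills $C$. This is absurd, so $M$ is connective.
\end{proof}

\section{Recollection on analytic geometry}\label{analytic}

\subsection{Tate stacks and Gelfand stacks}

For an analytic ring $\cA$, the tensor functor
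\[
\delta\colon D(A)\longrightarrow\Ds(\cA)
\]
has the right adjoint $\gamma(M)=M(*)$. Since $\gamma$ preserves colimits and $\gamma\delta(A)=A$, the functor $\delta$ is fully faithful. So $\cA$ is Fredholm exactly when all dualizable objects lie in the image of $\delta$. Animated algebras in $\Ds(\cA)$ are always given the induced analytic structure.

Let $R=\bZ(\!(\pi)\!)$, with its solid analytic structure. The Tate algebras over $R$ are the rings $R\langle T_1,\dots,T_n\rangle=\bZ[T_1,\dots,T_n](\!(\pi)\!)$. The solid tensor product of connective $\pi$-complete $\bZ[\![\pi]\!]$-modules is $\pi$-complete (see \cite[Proposition 2.12.10]{Mann} and \cite[\S2.4]{RC}), so that
\[
R\langle S\rangle\otimes_RR\langle T\rangle=R\langle S,T\rangle .
\]
The functor $M\mapsto M(\!(\pi)\!)$ preserves exact sequences of free abelian groups, because they split. Hence the derived quotients of $R\langle S,T\rangle$ by $S-T$ and by $ST-1$ are
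\begin{equation}\label{quotients}
R\langle T\rangle\qquad\text{and}\qquad\bZ[T^{\pm1}](\!(\pi)\!)=R\langle T\rangle\oplus SR\langle S\rangle .
\end{equation}
The first of these computations says that $R\langle T\rangle$ is an idempotent $R[T]$-algebra.

We treat two settings at once. A \emph{test ring} is either a bounded affinoid $R$-algebra \cite[Definition 2.6.10]{RC}, or a separable Gelfand ring \cite{ABLRS}. In the second setting $\pi$ maps to $p$, all analytic structures are induced from solid $\mathbb{Q}_p$-modules, and $\AnSpec$ is also written $\GSpec$. Sheaves of anima on test rings for the $!$-topology are called \emph{Tate stacks} and \emph{Gelfand stacks} respectively. As usual, a cutoff cardinal is implicit. We need the following foundational facts; see \cite[\S\S2.6, 3.1, 3.2]{RC} and \cite[\S\S2--4]{ABLRS}.

\begin{itemize}
\item[(F1)] Let $\cA$ be a test ring and $a\in\pi_0A$. For $n\gg0$, the map $R[T]\to\cA$ with $T\mapsto\pi^na$ extends to $R\langle T\rangle$.
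\item[(F2)] Test rings are stable under pushouts and under $\cA\mapsto\cA\langle T\rangle=\cA\otimes_RR\langle T\rangle$. Whether an animated algebra in $\Ds(\cA)$ is a test ring depends only on its $\pi_0$.
\item[(F3)] The functor $\Ds$ is a sheaf, and so extends to stacks, taking colimits to limits. A finite family $\{\cA\to\cB_i\}$ with induced analytic structures is a $!$-cover if $\prod_i\cB_i$ is descendable in $\Ds(\cA)$. Every $!$-cover of a Gelfand ring is refined by such a family.
\item[(F4)] Gelfand rings are Fredholm \cite[Proposition 3.3.5]{ABLRS}.
\end{itemize}

For the last assertion of (F3), note that $!$-descent writes the unit as a colimit of modules over members of the cover. The unit is compact, so it is a retract of a finite such colimit.

\begin{lemma}\label{quotient}
Let $\cA$ be a test ring, and let $A\to C$ be a ring map with $\pi_0C=\pi_0A/(a_1,\dots,a_r)$. Then $\cA\otimes_AC$ is a test ring.
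\end{lemma}

\begin{proof}
After multiplying the $a_i$ by a power of $\pi$, (F1) gives a map $\cA\langle T_1,\dots,T_r\rangle\to\cA$ with $T_i\mapsto a_i$. Its pushout with the map $T_i\mapsto0$ has the same $\pi_0$ as $\cA\otimes_AC$. Now apply (F2).
\end{proof}

\subsection{Analytification}\label{analytification}

\begin{defn}
Let $\cA$ be a test ring and $Z$ a stack over $A$. For an analytic $\cA$-algebra $\cB$, put $Z^{\pre}(\cB)=\Map_A(\Spec B,Z)$. The \emph{analytification} $Z^{\an}$ is the sheafification of the restriction of $Z^{\pre}$ to test rings over $\cA$.
\end{defn}

In \cite[Definition 3.2.1]{Wang} this recipe is used for affine $Z$ only, and $Z^{\an}$ is defined in general as the colimit of $(\Spec C)^{\an}$ over all $\Spec C\to Z$. The two definitions agree for every $Z$. Indeed, $Z$ is the colimit of these $\Spec C$ as a presheaf, and both $(-)^{\pre}$ and sheafification preserve colimits of presheaves.

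For a map of test rings $\cK\to\cA$ and a stack $Z$ over $K$, the definition shows that $Z^{\an}\times_{\cK}\AnSpec\cA$ is the analytification over $\cA$ of $Z_A=Z\times_K\Spec A$.

\section{The relative GAGA theorem}

In this section $\cA$ is a test ring, and $f\colon X\to\Spec A$ is proper and perfect. We put
\[
\cC=\Qcoh(X)\otimes_{D(A)}\Ds(\cA).
\]
We first identify $\cC$ with $\Ds(X^{\an})$, and then determine its dualizable objects.

\subsection{GAGA for solid modules}

Every point $x\in X^{\pre}(\cB)$ gives a tensor functor $\cC\to\Ds(\cB)$, written $E\mapsto E|_x$. Together they define a functor $\cC\to\Ds(X^{\an})$.

\begin{thm}\label{solid gaga}
The functor $\cC\to\Ds(X^{\an})$ is an equivalence.
\end{thm}

The proof takes place in the lattice of closed subsets for $\cC$. A quasi-compact open $j\colon U\to X$ gives an element of this lattice, again denoted $U$, with algebra the image of $j_*\cO_U$. By Mayer--Vietoris, this is compatible with finite unions and intersections.

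If $U=\Spec C$ is affine, its category of modules is $\Ds(\cA\otimes_AC)$. For $c\in\pi_0C$, let $U\{c\}\subset U$ be the closed subset obtained from $R\langle T\rangle$ by base change along $R[T]\to\cA\otimes_AC$, $T\mapsto c$. It is the locus $|c|\le1$. For an affine open $U'\subset U$ we have $U'\{c\}=U'\cap U\{c\}$.

\begin{lemma}\label{rules}
Let $c,c'\in\pi_0C$ and $a\in\pi_0A$, and put $U_c=\Spec C[1/c]$.
\begin{enumerate}
\item We have $U\{c\}\cap U\{c'\}\subset U\{c+c'\}\cap U\{cc'\}$ and $U\{c\}\subset U\{\pi c\}$. Moreover $U\{\pi^na\}=U$ for $n\gg0$.
\item We have $U=U\{c\}\cup U_c\{1/c\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions in (1) come from the maps $R\langle T\rangle\to R\langle T_1,T_2\rangle$ sending $T$ to $T_1+T_2$, $T_1T_2$ and $\pi T_1$. The last claim in (1) is (F1).

For (2), put $L=R\langle S\rangle[T]/(ST-1)=R[T]\oplus SR\langle S\rangle$. Its base change along $T\mapsto c$ is the algebra of $U_c\{1/c\}$. By \eqref{quotients}, $R\langle T\rangle\otimes_{R[T]}L=R\langle T\rangle\oplus SR\langle S\rangle$. So the fiber product of $R\langle T\rangle$ and $L$ over their tensor product is $R[T]$, and (2) follows by base change.
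\end{proof}

An \emph{affinoid} is a closed subset $V=U\{c_1\}\cap\dots\cap U\{c_n\}$, where $U=\Spec C$ is an affine open of $X$ and $c_1,\dots,c_n$ generate $\pi_0C$ as a $\pi_0A$-algebra. Its algebra
\[
\cO_V=\cA\langle T_1,\dots,T_n\rangle\otimes_{A[T_1,\dots,T_n]}C
\]
is a test ring by Lemma \ref{quotient}, since $\pi_0C$ is finitely presented. It carries a tautological point of $X^{\pre}$, and the corresponding functor $\cC\to\Ds(\cO_V)=\Mod_{\cO_V}(\cC)$ is $-\otimes\cO_V$.

\begin{prop}\label{cover}
In the lattice of closed subsets for $\cC$, the top element $X$ is a finite union of affinoids.
\end{prop}

\begin{proof}
Suppose not. Let $\Lambda$ be the bounded sublattice generated by all the $U$ and $U\{c\}$. The affinoids generate a proper ideal of $\Lambda$. By the prime ideal theorem for distributive lattices, there is a homomorphism of bounded lattices $\chi\colon\Lambda\to\{0,1\}$ which vanishes on every affinoid.

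Remove from the scheme $X$ all quasi-compact opens $U$ with $\chi(U)=0$. A quasi-compact open $U$ meets the remaining closed set exactly when $\chi(U)=1$. This set is therefore irreducible, and its generic point $x$ satisfies
\[
\chi(U)=1\iff x\in U .
\]
Let $W\subset\pi_0\cO_{X,x}$ be the set of germs $c$ such that $\chi(U\{\pi^nc\})=1$ for $n\gg0$. Here $U$ is an affine neighborhood of $x$ on which $c$ is defined; shrinking it does not affect the condition. By Lemma \ref{rules}(1), $W$ is a $\pi_0A$-subalgebra.

If $c\notin W$, then $\chi(U\{c\})=0$, so $\chi(U_c\{1/c\})=1$ by Lemma \ref{rules}(2). Hence $x\in U_c$, so $c$ is a unit, and $1/c\in W$. It follows that $W$ contains the maximal ideal $\mathfrak m_x$, and that $W/\mathfrak m_x$ is a valuation ring with fraction field $\kappa(x)$.

By the valuative criterion of properness, $\Spec\kappa(x)\to X$ extends to $\Spec W/\mathfrak m_x\to X$. The extension factors through any affine open $U=\Spec C$ containing the image of the closed point. So $x\in U$, and $\pi_0C$ maps into $W$. Choose generators $c_1,\dots,c_n$ of $\pi_0C$. For $N\gg0$ we get
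\[
\chi\bigl(U\{\pi^Nc_1\}\cap\dots\cap U\{\pi^Nc_n\}\bigr)=1 .
\]
But $\pi$ is a unit of $A$, so the $\pi^Nc_i$ are again generators, and this intersection is an affinoid. This contradicts the choice of $\chi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solid gaga}]
Let $V=\bigcap_iU\{c_i\}$ be an affinoid, and let $x\in X^{\pre}(\cB)$ with $\cB$ a test ring. Since $X$ is separated, $x^{-1}(U)$ is affine, so $\cO_V|_x$ is an animated $\cB$-algebra. As functors on analytic rings,
\begin{equation}\label{fiber}
\AnSpec\cB\times_{X^{\pre}}\AnSpec\cO_V=\AnSpec(\cO_V|_x).
\end{equation}
Indeed, both sides express the condition that $x$ factors through $U$ and that each map $T\mapsto c_i(x)$ extends to $R\langle T\rangle$. The left side is also the base change of the diagonal of $X$ to the test ring $\cB\otimes_{\cA}\cO_V$. The diagonal is a closed immersion with finitely generated ideal on $\pi_0$. So $\cO_V|_x$ is a test ring by Lemma \ref{quotient}.

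Choose affinoids $V_1,\dots,V_r$ as in Proposition \ref{cover}. Then $\prod_i\cO_{V_i}$ is descendable in $\cC$, and so is its image at every point $x$. By \eqref{fiber} and (F3), the map $\coprod_i\AnSpec\cO_{V_i}\to X^{\an}$ is an effective epimorphism. By \eqref{fiber} again, its \v Cech nerve is made of the spectra of the test rings $\cO_{V_{i_0}\cap\dots\cap V_{i_n}}$. Therefore
\[
\Ds(X^{\an})\simeq\lim_{[n]\in\Delta}\ \prod_{i_0,\dots,i_n}\Mod_{\cO_{V_{i_0}\cap\dots\cap V_{i_n}}}(\cC),
\]
compatibly with the functors from $\cC$. The right side is $\cC$ by \eqref{tot}.
\end{proof}

\subsection{GAGA for perfect complexes}

Tensoring the adjunction $\delta\dashv\gamma$ with $\Qcoh(X)$ gives an adjunction
\[
\delta_X\colon\Qcoh(X)\rightleftarrows\cC=\Ds(X^{\an})\colon\gamma_X
\]
whose unit is invertible. So the pullback functor $\delta_X$ is fully faithful.

\begin{thm}\label{gaga}
If $\cA$ is Fredholm, then $\delta_X$ induces an equivalence $\Perf(X)\isomto\bperf(X^{\an})$.
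\end{thm}

\begin{proof}
Tensoring \eqref{triple} with $\Ds(\cA)$ gives colimit-preserving $\Ds(\cA)$-linear adjoint functors between $\Ds(\cA)$ and $\cC$, for which we keep the same names. Let $E\in\cC$ be dualizable. The endofunctor
\[
M\longmapsto f_*E\otimes M=f_*(E\otimes f^*M)
\]
of $\Ds(\cA)$ has the right adjoint $M\mapsto f_*(E^\vee\otimes f^\times M)$, which is linear and preserves colimits. So $f_*E$ is dualizable by \S\ref{adjunctions}. Since $\cA$ is Fredholm, $f_*E$ lies in the image of $\delta$.

Let $Q$ be the cofiber of the counit $\delta_X\gamma_XE\to E$, and let $P\in\Perf(X)$. The functors $f_*(P\otimes-)$ and $\delta_X\gamma_X$ act on different tensor factors of $\cC$. Hence $f_*(P\otimes Q)$ is the cofiber of the counit
\[
\delta\gamma f_*(P\otimes E)\longrightarrow f_*(P\otimes E),
\]
and this cofiber vanishes by the first paragraph, applied to $P\otimes E$. Thus $\Hom(P^\vee\otimes f^*M,Q)=0$ for all $M\in\Ds(\cA)$. The objects $P^\vee\otimes f^*M$ generate $\cC$, so $Q=0$.

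The image of the fully faithful tensor functor $\delta_X$ therefore contains $E$, and also $E^\vee$. So $E$ comes from a dualizable object of $\Qcoh(X)$, that is, from a perfect complex.
\end{proof}

Theorem \ref{intro gaga} is the first part of the following corollary. The second part is the formulation of \cite[Theorem 4.3.1]{Wang}.

\begin{cor}\label{box}
Let $\cK\to\cA$ be a map of test rings with $\cA$ Fredholm, and let $X$ be proper and perfect over $K$. Then $\Perf(X_A)\simeq\bperf(X^{\an}\times_{\cK}\AnSpec\cA)$. If $\cK$ is Fredholm too, then the exterior product is an equivalence
\[
\bperf(X^{\an})\otimes_{\bperf(\cK)}\bperf(\cA)\isomto\bperf(X^{\an}\times_{\cK}\AnSpec\cA).
\]
\end{cor}

\begin{proof}
The first claim is Theorem \ref{gaga} for $X_A$, by \S\ref{analytification}. Using also Theorem \ref{gaga} for $X$, the exterior product becomes the functor $\Perf(X)\otimes_{\Perf(K)}\Perf(A)\to\Perf(X_A)$. This is the equivalence $\Qcoh(X)\otimes_{D(K)}D(A)\simeq\Qcoh(X_A)$, restricted to compact objects.
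\end{proof}

\section{Analytification of mapping stacks}

From now on, test rings are Gelfand rings over the non-archimedean field $K$, and all maps and products are over $K$.

\subsection{Tannaka duality}

For a stack $Y$ and a $K$-linear tensor category $\cD$, let $Y^\otimes(\cD)$ be the anima of $K$-linear tensor functors $\Qcoh(Y)\to\cD$. We recall the hypothesis of \cite[Definition 5.2.1]{Wang}; examples come from the Tannaka duality theorems of \cite{BH}.

\begin{defn}\label{tannakian}
A stack $Y$ is \emph{perfectly Tannakian} if $\Qcoh(Y)=\mathrm{Ind}(\Perf(Y))$ and, for every derived stack $Z$, the map
\[
\Map(Z,Y)\longrightarrow Y^\otimes(\Qcoh(Z)),\qquad h\longmapsto h^*,
\]
is a monomorphism whose image consists of the functors preserving connective pseudo-coherent objects.
\end{defn}

\begin{lemma}\label{mono}
If $Y$ is perfectly Tannakian and $S$ is a Gelfand stack, then the natural map $\Map(S,Y^{\an})\to Y^\otimes(\Ds(S))$ is a monomorphism.
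\end{lemma}

\begin{proof}
We argue as in \cite[\S5.2]{Wang}. The functor $\cB\mapsto Y^\otimes(\Ds(\cB))$ is a sheaf, and its value on $S$ is $Y^\otimes(\Ds(S))$. Since $\delta$ is fully faithful, both maps
\[
Y^{\pre}(\cB)\longrightarrow Y^\otimes(D(B))\longrightarrow Y^\otimes(\Ds(\cB))
\]
are monomorphisms. Sheafification is left exact, so it preserves monomorphisms.
\end{proof}

\subsection{Comparison of mapping stacks}

\begin{thm}\label{mapping}
Let $X$ be a proper $K$-scheme and let $Y$ be perfectly Tannakian. For every Gelfand ring $\cA$ over $K$, analytification is an equivalence
\[
\Map(X_A,Y)\isomto\Map(X^{\an}\times\GSpec\cA,Y^{\an}).
\]
Consequently $\uMap(X,Y)^{\an}\simeq\uMap(X^{\an},Y^{\an})$.
\end{thm}

\begin{proof}
The displayed map is natural in $\cA$. So the first claim identifies the presheaf $\uMap(X,Y)^{\pre}$ with the sheaf $\uMap(X^{\an},Y^{\an})$, and the second claim follows from it.

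Put $Z=X_A$ and $S=X^{\an}\times\GSpec\cA$, the analytification of $Z$ over $\cA$. By (F4) and Theorem \ref{gaga}, the image of the fully faithful tensor functor $\delta_Z\colon\Qcoh(Z)\to\Ds(S)$ contains all dualizable objects. Since $\Qcoh(Y)$ is generated under colimits by dualizable objects, we get $Y^\otimes(\Qcoh(Z))\simeq Y^\otimes(\Ds(S))$. Consider
\[
\Map(Z,Y)\longrightarrow\Map(S,Y^{\an})\longrightarrow Y^\otimes(\Ds(S))\simeq Y^\otimes(\Qcoh(Z)).
\]
The second arrow is a monomorphism by Lemma \ref{mono}, and the composite is the monomorphism of Definition \ref{tannakian}. It thus suffices to show that the functor $F\colon\Qcoh(Y)\to\Qcoh(Z)$ attached to any $g\colon S\to Y^{\an}$ preserves connective pseudo-coherent objects.

Cover $Z$ by finitely many affinoids $V_i$, by Proposition \ref{cover}. Since $Y^{\an}$ is the sheafification of $Y^{\pre}$, each $\GSpec\cO_{V_i}$ has a $!$-cover on whose members $g$ lifts to $Y^{\pre}$. By (F3) we can take these covers to be finite and descendable. Altogether we obtain finitely many maps $u_j\colon\GSpec\cB_j\to S$ such that:
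\begin{enumerate}
\item $u_j$ comes from a map $z_j\colon\Spec B_j\to Z$, and $gu_j$ comes from a map $y_j\colon\Spec B_j\to Y$;
\item the images of the functors $u_{j*}$ generate $\Ds(S)$ as a thick subcategory.
\end{enumerate}
Here (2) holds because the $\cO_{V_i}$-modules generate $\Ds(S)$ in this sense, and the $\cB_j$-modules for the cover of $V_i$ generate $\Ds(\cO_{V_i})$.

By (1) we have $u_j^*\delta_Z=\delta z_j^*$ and $u_j^*\delta_ZF=\delta y_j^*$. As $\delta$ is fully faithful, this gives
\begin{equation}\label{local}
z_j^*F\simeq y_j^* .
\end{equation}
Passing to right adjoints in the first identity gives $\gamma_Zu_{j*}=z_{j*}\gamma$. So by (2), the object $\cO_Z=\gamma_Z(1)$ lies in the thick subcategory of $\Qcoh(Z)$ generated by the images of the $z_{j*}$.

Let $\Spec C\subset Z$ be an affine open. Since $Z$ is separated, its preimage in $\coprod_j\Spec B_j$ is an affine scheme $\Spec C'$. Restricting the last assertion to $\Spec C$, we see that $C\to C'$ is descendable. If $M\in\Qcoh(Y)$ is connective and pseudo-coherent, then so is $F(M)|_{\Spec C}\otimes_CC'$, by \eqref{local}. By Lemma \ref{descent}, so is $F(M)|_{\Spec C}$. Both properties are Zariski local, so $F(M)$ is connective and pseudo-coherent.
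\end{proof}

\begin{thebibliography}{ABLRS}

\bibitem[And]{And} G.~Andreychev, \emph{Pseudocoherent and perfect complexes and vector bundles on analytic adic spaces}, arXiv:2105.12591.

\bibitem[ABLRS]{ABLRS} J.~Ansch\"utz, G.~Bosco, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Analytic de Rham stacks of Fargues--Fontaine curves}, arXiv:2510.15196.

\bibitem[ALRS]{ALRS} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[BF]{BF} P.~Balmer and G.~Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. \textbf{102} (2011).

\bibitem[BFN]{BFN} D.~Ben-Zvi, J.~Francis and D.~Nadler, \emph{Integral transforms and Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc. \textbf{23} (2010).

\bibitem[BH]{BH} B.~Bhatt and D.~Halpern-Leistner, \emph{Tannaka duality revisited}, Adv. Math. \textbf{316} (2017).

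\bibitem[BS]{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017).

\bibitem[CS]{CS} D.~Clausen and P.~Scholze, \emph{Condensed mathematics and complex geometry}, arXiv:2605.11731.

\bibitem[Hall]{Hall} J.~Hall, \emph{GAGA theorems}, arXiv:1804.01976.

\bibitem[HX]{HX} B.~Heuer and D.~Xu, \emph{$p$-adic non-abelian Hodge theory for curves via moduli stacks}, preprint, 2024.

\bibitem[HP]{HP} J.~Holstein and M.~Porta, \emph{Analytification of mapping stacks}, arXiv:1812.09300.

\bibitem[LH]{LH} S.~D.~Li-Huerta, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $z$-adique globale}, arXiv:2602.04978.

\bibitem[Lur]{Lur} J.~Lurie, \emph{Tannaka duality for geometric stacks}, arXiv:math/0412266.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, book draft, 2018.

\bibitem[Mann]{Mann} L.~Mann, \emph{A $p$-adic 6-functor formalism in rigid-analytic geometry}, arXiv:2206.02022.

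\bibitem[Mat16]{Mat16} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. \textbf{291} (2016).

\bibitem[Mat22]{Mat22} A.~Mathew, \emph{Faithfully flat descent of almost perfect complexes in rigid geometry}, J. Pure Appl. Algebra \textbf{226} (2022), arXiv:1912.10968.

\bibitem[Nee]{Nee} A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9} (1996).

\bibitem[RC]{RC} J.~E.~Rodr\'iguez Camargo, \emph{The analytic de Rham stack in rigid geometry}, arXiv:2401.07738.

\bibitem[Wang]{Wang} Q.~Wang, \emph{The relative GAGA Theorem and an application to the analytic mapping stacks}, arXiv:2601.12299.

\end{thebibliography}

\end{document}
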